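\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\Sec}{\mathsf{Sec}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}

\begin{document}
\title{\bf Loday Algebroids and Commuting Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Grabowski, Khudaverdyan, and Poncin that identifies {\it Loday algebroids} with classes of homological vector fields on a shuffle algebra. Auxiliary odd coordinates $\theta_i$ turn the shuffle product into an ordinary product and the Loday operator into a vector field $\sum_i\theta_i\xi_i$. The derivation property is then automatic, and both directions of the equivalence between the Jacobi identity and $\pa^2=0$ are read off from the commutator of $\xi_i$ and $\xi_j$.
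\end{abstract}

\noindent{\bf MSC 2020}: 53D17, 58A50, 17A32\medskip

\noindent{\bf Keywords}: Loday algebroid, shuffle product, homological vector field, Leibniz cohomology

\section{Introduction}

Lie algebroid structures on a vector bundle $E$ correspond to square-zero derivations of degree 1 of the Grassmann algebra $\Sec(\wedge E^*)$ \cite{Va}. For brackets that are not skew-symmetric, such as the Courant-Dorfman bracket, this algebra is too small. Grabowski, Khudaverdyan, and Poncin \cite{GKP} replaced it with an algebra of multidifferential operators under the {\it shuffle product}. Their main result \cite[Theorem 8.6]{GKP} is a bijection between {\it Loday algebroid} structures on $E$ and equivalence classes of homological vector fields on this algebra.

The proof in \cite{GKP}, which also appears in \cite{Kh}, has three computational parts. The Loday operator $\pa_B$ of a bracket $B$ is shown to be a derivation by counting and matching the terms of several sums over shuffles. The identity $\pa_B^2=0$ is taken from Leibniz cohomology. The Jacobi identity is recovered from $\pa^2=0$ by a further expansion of three double brackets.

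The algebraic parts have been treated in other ways. Loday and Pirashvili \cite{LP} obtain $\pa_B^2=0$ inductively from a series of Cartan identities, and Lebed \cite{Le} derives it from a braiding and quantum co-shuffles. The compatibility of the Leibniz coboundary with a product built from shuffles goes back to Loday \cite{Lo}. For Courant algebroids, the corresponding differential graded algebra is studied by Roytenberg \cite{Ro} and by Cueca and Mehta \cite{CM}.

Our aim is to replace all three parts with one observation. Regard the arguments $X_1,\dots,X_n$ of a cochain as coordinates, add odd coordinates $\theta_1,\dots,\theta_n$, and encode a $p$-cochain $c$ by the function
$$\wh c=\sum_{i_1<\dots<i_p}\theta_{i_1}\cdots\theta_{i_p}\,c(X_{i_1},\dots,X_{i_p})\,.$$
Then the shuffle product becomes the product of functions, and $\pa_B$ becomes the vector field
$$Q=\sum_i\theta_i\xi_i\,,\qquad \xi_i=\rho(X_i)-\sum_{k>i}[X_i,X_k]\,\frac{\pa}{\pa X_k}\,,$$
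where $\rho$ is the anchor. Thus $\pa_B$ is a derivation, and $\pa_B^2=0$ says that the $\xi_i$ commute, which is the Jacobi identity. The argument needs no induction on the degree, no matching of shuffle sums, and no Cartan calculus. None of the results quoted above is used.

Two older ideas lie behind this construction. Ordered sums or integrals are the classical way to turn shuffle-type products into ordinary ones, as with Chen's iterated integrals \cite{Re} and quasi-symmetric functions \cite{Ho}. The fields $\xi_i$ are infinitesimal analogues of the face maps of the rack complex, which Covez \cite{Co} related to the Leibniz complex by differentiation. We are not aware of an earlier use of $Q$.

Sections 2 and 3 contain the definitions of \cite{GKP} and the elementary facts about them that we need, with proofs. The last of these, the recovery of a bracket from a derivation, follows \cite{GKP}. The new argument is the proof of Theorem \ref{key} in Section 4, and the correspondence itself is Theorem \ref{main}.

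\section{Differential operators and Loday algebroids}

Let $E\to M$ be a smooth vector bundle, $\cA=C^\infty(M)$, and $\cE=\Sec(E)$. As in \cite{GKP}, we take $\cE$ to be a faithful module, i.e., $E$ has positive rank. (In rank zero, both sets in Theorem \ref{main} have one element.) Linearity is over $\R$ unless stated otherwise, and $[\cdot,\cdot]_c$ denotes the commutator of operators.

For a multilinear map $P$ between $\cA$-modules and $f\in\cA$, put
$$(\delta_i(f)P)(y_1,\dots,y_p)=P(y_1,\dots,fy_i,\dots,y_p)-fP(y_1,\dots,y_p)\,.$$
The map $P$ has {\it total order $\le k$} if every product of $k+1$ operations $\delta_i(f)$ annihilates it.

\begin{lem}\label{order}
If $P$ and $P'$ have total orders $\le k$ and $\le k'$, then the map $P(\dots,P'(\dots),\dots)$ has total order $\le k+k'$.
\end{lem}

\begin{proof}
Applying $\delta_i(f)$ gives $(\delta_j(f)P)(\dots,P',\dots)$, where $j$ is the slot of $P$ containing the $i$th variable. If this variable is the $m$th argument of $P'$, there is one more term, $P(\dots,\delta_m(f)P',\dots)$. After $k+k'+1$ operations, each term has more than $k$ of them on $P$ or more than $k'$ on $P'$, so it vanishes.
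\end{proof}

\begin{definition}
A {\it pseudoalgebra bracket} is a bilinear map $B=[\cdot,\cdot]:\cE\times\cE\to\cE$ of total order $\le1$ such that, for all $X\in\cE$ and $f\in\cA$, there is a function $\rho(X)f$ with
\begin{equation}\label{leib}
[X,fY]=f[X,Y]+(\rho(X)f)\,Y\qquad\text{for all }Y\in\cE\,.
\end{equation}
It is a {\it Loday algebroid} structure on $E$ if its Jacobiator
$$J(X,Y,Z)=[X,[Y,Z]]-[[X,Y],Z]-[Y,[X,Z]]$$
vanishes.
\end{definition}

This is Definition 4.7 of \cite{GKP}. By faithfulness, the {\it anchor} $\rho$ is determined by $B$ and is bilinear in $(X,f)$. The generalized right anchor of \cite{GKP} is also determined by $B$, and we will not need it. Put
$$R(X,Y)=[\rho(X),\rho(Y)]_c-\rho([X,Y])\,.$$

\begin{lem}\label{anchor}
For any pseudoalgebra bracket, $\rho(X)$ is a derivation of $\cA$ that depends $\cA$-linearly on $X$. If $J=0$, then $R=0$.
\end{lem}

\begin{proof}
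Expanding $[X,fgY]$ by (\ref{leib}) in one step and in two steps shows that $\rho(X)$ is a derivation. The other claims follow from two consequences of (\ref{leib}):
\begin{align*}
0=(\delta_1(g)\delta_2(f)B)(X,Y)&=\big(\rho(gX)f-g\,\rho(X)f\big)\,Y\,,\\
J(X,Y,fZ)-fJ(X,Y,Z)&=(R(X,Y)f)\,Z\,.\qedhere
\end{align*}
\end{proof}

In particular, the map $(X,f)\mapsto\rho(X)f$ has total order $\le1$.

\section{The shuffle algebra and the Loday operator}

Let $\Lin^p$ be the space of {\it $p$-cochains}, i.e., of $p$-linear maps $\cE^p\to\cA$, with $\Lin^0=\cA$. The {\it shuffle product} of $a\in\Lin^p$ and $b\in\Lin^q$ is
$$(a\pitchfork b)(X_1,\dots,X_{p+q})=\sum_\sigma\operatorname{sign}\sigma\;a(X_{\sigma_1},\dots,X_{\sigma_p})\,b(X_{\sigma_{p+1}},\dots,X_{\sigma_{p+q}})\,,$$
summed over the permutations with $\sigma_1<\dots<\sigma_p$ and $\sigma_{p+1}<\dots<\sigma_{p+q}$. The {\it Loday operator} of a pseudoalgebra bracket $B$ is given on $c\in\Lin^p$ by
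\begin{equation}\label{loday}
\begin{split}
(\pa_Bc)(X_1,\dots,X_{p+1})=\sum_{i=1}^{p+1}(-1)^{i+1}\Big(&\rho(X_i)\,c(X_1,\dots\hat\imath\dots,X_{p+1})\\
&-\sum_{k>i}c(X_1,\dots\hat\imath\dots,[X_i,X_k],\dots,X_{p+1})\Big)\,,
\end{split}
\end{equation}
where $\hat\imath$ means that $X_i$ is omitted, and $[X_i,X_k]$ takes the place of $X_k$.

\begin{definition}
The {\it reduced shuffle algebra} is $\sD^\bullet(E)=\bigoplus_{p\ge0}\sD^p(E)$. Here $\sD^0(E)=\cA$ and, for $p\ge1$, the space $\sD^p(E)$ consists of the $p$-cochains of total order $\le p-1$ that are $\cA$-linear in the last variable. Thus $\sD^1(E)=\Sec(E^*)$.
\end{definition}

\begin{lem}\label{stable}
The space $\sD^\bullet(E)$ is closed under $\pitchfork$ and under $\pa_B$, for every pseudoalgebra bracket $B$.
\end{lem}

\begin{proof}
In degree 0 this is clear, since $f\pitchfork c=c\pitchfork f=fc$ and $(\pa_Bf)(X)=\rho(X)f$. In positive degrees, the bounds on the total order follow from Lemma \ref{order}, applied to each term. It remains to check $\cA$-linearity in the last variable.

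In each term of $a\pitchfork b$, the last variable is the last argument of $a$ or of $b$. In (\ref{loday}), replace $X_{p+1}$ with $fX_{p+1}$. The summand $i=p+1$ is multiplied by $f$, because $\rho$ is $\cA$-linear. For $i\le p$, the anchor term and the term $k=p+1$ each produce an extra $(\rho(X_i)f)\,c(X_1,\dots\hat\imath\dots,X_{p+1})$, with opposite signs.
\end{proof}

\begin{prop}\label{rec}
Let $\pa$ be a graded derivation of degree $1$ of $(\sD^\bullet(E),\pitchfork)$. There is a unique pseudoalgebra bracket $B(\pa)$ whose Loday operator agrees with $\pa$ on $\sD^0(E)\oplus\sD^1(E)$.
\end{prop}

\begin{proof}
Agreement in these degrees means that, for $f\in\cA$ and $\ell\in\Sec(E^*)$,
\begin{equation}\label{low}
\begin{split}
\rho(X)f&=(\pa f)(X)\,,\\
\ell([X,Y])&=\rho(X)\,\ell(Y)-\rho(Y)\,\ell(X)-(\pa\ell)(X,Y)\,.
\end{split}
\end{equation}
This gives uniqueness. For existence, take (\ref{low}) as a definition. Then $\rho(X)$ is a derivation of $\cA$ and is $\cA$-linear in $X$. The derivation rule gives
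$$(\pa(f\ell))(X,Y)=(\rho(X)f)\,\ell(Y)-(\rho(Y)f)\,\ell(X)+f\,(\pa\ell)(X,Y)\,,$$
so the right-hand side of the second formula in (\ref{low}) is $\cA$-linear in $\ell$. It therefore defines a section $[X,Y]$ of $E^{**}=E$. Its three terms have total order $\le1$ in $(X,Y)$ for every $\ell$, hence so does the bracket. The last two terms are $\cA$-linear in $Y$, and the first one yields (\ref{leib}).
\end{proof}

\section{Supergeometric interpretation}

Fix a pseudoalgebra bracket $B$ and an integer $n\ge1$, and view $X_1,\dots,X_n$ as the coordinates on $\cE^n$. A map from $\cE^n$ to $\cA$ or to $\cE$ is {\it polynomial} if it is a finite sum of maps $\mu(X_{k_1},\dots,X_{k_r})$ with $\mu$ multilinear. Indices may repeat, and $r=0$ is allowed. The $\cA$-valued polynomial maps form a commutative algebra $\cP$.

For a polynomial map $F$, let $v_iF$ be the coefficient of $t$ in
$$F\big(X_1,\dots,X_i,\;X_{i+1}+t[X_i,X_{i+1}],\;\dots,\;X_n+t[X_i,X_n]\big)\,.$$
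This expression is a polynomial in $t$, so no topology is involved. The map $v_iF$ is again polynomial, and for every multilinear $\mu$ we have
\begin{equation}\label{chain}
v_i\,\mu(F_1,\dots,F_r)=\sum_s\mu(F_1,\dots,v_iF_s,\dots,F_r)\,,\qquad
v_iX_k=\begin{cases}[X_i,X_k],&k>i,\\0,&k\le i.\end{cases}
\end{equation}
Hence $\xi_iF=\rho(X_i)F-v_iF$ defines a derivation $\xi_i$ of $\cP$.

Now adjoin anticommuting variables $\theta_1,\dots,\theta_n$ of degree 1, and extend $\xi_i$ by $\xi_i\theta_j=0$. Then
$$Q=\sum_i\theta_i\xi_i$$
is a graded derivation of degree 1 of the Grassmann algebra $\cP[\theta_1,\dots,\theta_n]$. For a subset $I=\{i_1<\dots<i_p\}$ of $\{1,\dots,n\}$, write $\theta_I=\theta_{i_1}\cdots\theta_{i_p}$ and $X_I=(X_{i_1},\dots,X_{i_p})$. For $c\in\Lin^p$, put
$$\wh c=\sum_{|I|=p}\theta_I\,c(X_I)\,.$$
If $p=n$, then $\wh c=\theta_1\cdots\theta_n\,c(X_1,\dots,X_n)$, so $\wh c$ determines $c$.

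\begin{example}
For $n=2$ and $\ell\in\Lin^1$, we have $\wh\ell=\theta_1\ell(X_1)+\theta_2\ell(X_2)$ and
$$Q\wh\ell=\theta_1\theta_2\big(\rho(X_1)\ell(X_2)-\ell([X_1,X_2])-\rho(X_2)\ell(X_1)\big)=\wh{\pa_B\ell}\,.$$
\end{example}

\begin{thm}\label{key}
For every pseudoalgebra bracket $B$, the operator $\pa_B$ is a graded derivation of the shuffle product. Its square is given on $c\in\Lin^p$ by
\begin{equation}\label{square}
\begin{split}
(\pa_B^2c)(X_1,\dots,X_{p+2})=\sum_{i<j}(-1)^{i+j+1}\Big(&R(X_i,X_j)\,c(\dots\hat\imath\dots\hat\jmath\dots)\\
&-\sum_{k>j}c(\dots\hat\imath\dots\hat\jmath\dots,J(X_i,X_j,X_k),\dots)\Big)\,,
\end{split}
\end{equation}
where $J(X_i,X_j,X_k)$ takes the place of $X_k$.
\end{thm}

\begin{proof}
For every $n$, we have
\begin{equation}\label{hat}
\wh{a\pitchfork b}=\wh a\;\wh b\,,\qquad\wh{\pa_Bc}=Q\,\wh c\,.
\end{equation}
Indeed, $\theta_I\theta_{I'}$ is zero if $I$ and $I'$ meet, and otherwise it is $\theta_{I\cup I'}$ times the sign of the shuffle $(I,I')$. This is the first identity. For the second, the coefficient of $\theta_K$ in $Q\wh c$, where $K=\{k_1<\dots<k_{p+1}\}$, is
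$$\sum_r(-1)^{r+1}\,\xi_{k_r}\,c(X_{K\setminus\{k_r\}})\,.$$
By (\ref{chain}), this is exactly the expression (\ref{loday}) for $(\pa_Bc)(X_K)$.

An identity between cochains of degree $n$ can be checked after applying $c\mapsto\wh c$ for that $n$. So (\ref{hat}) shows that $\pitchfork$ is associative and graded commutative, and that $\pa_B$ is a graded derivation, because $Q$ is one.

Next, $Q^2=\sum_{i<j}\theta_i\theta_j\,[\xi_i,\xi_j]_c$. Let $i<j$. Rule (\ref{chain}), for the bilinear map $(X,f)\mapsto\rho(X)f$, gives
$$[v_i,\rho(X_j)]_c=\rho([X_i,X_j])\,,\qquad[v_j,\rho(X_i)]_c=0\,.$$
Therefore
$$[\xi_i,\xi_j]_c=R(X_i,X_j)+[v_i,v_j]_c\,.$$
Like $v_i$ and $v_j$, their commutator obeys the product rule in (\ref{chain}), so it is enough to evaluate it on the coordinates $X_k$. For $k\le j$ we get zero, since $v_j$ annihilates both $X_k$ and $v_iX_k$. For $k>j$ we get
\begin{align*}
v_i[X_j,X_k]-v_j[X_i,X_k]&=[[X_i,X_j],X_k]+[X_j,[X_i,X_k]]-[X_i,[X_j,X_k]]\\
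&=-J(X_i,X_j,X_k)\,.
\end{align*}
Take $n=p+2$ and $K=\{1,\dots,n\}$. Since $\theta_i\theta_j\theta_{K\setminus\{i,j\}}=(-1)^{i+j+1}\theta_K$, the coefficient of $\theta_K$ in $\wh{\pa_B^2c}=Q^2\wh c$ is the right-hand side of (\ref{square}).
\end{proof}

We now recall the notion of homological vector field from \cite[Definition 8.5]{GKP}.

\begin{definition}
Let $\operatorname{Der}_1(\sD^\bullet(E),\pitchfork)$ be the set of graded derivations $\pa$ of degree 1 of $\sD^\bullet(E)$ such that, for all $c\in\sD^2(E)$,
\begin{equation}\label{two}
\begin{split}
(\pa c)(X_1,X_2,X_3)={}&\sum_{i=1}^3(-1)^{i+1}\big\langle\pa(c(X_1,\dots\hat\imath\dots,X_3)),X_i\big\rangle\\
&+\sum_{i<k}(-1)^i\,c(X_1,\dots\hat\imath\dots,[X_i,X_k],\dots,X_3)\,,
\end{split}
\end{equation}
where the bracket is $B(\pa)$. Its elements of square zero are the {\it homological vector fields}. Two of them are {\it equivalent} if they agree on $C^\infty(M)$ and on $\Sec(E^*)$.
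\end{definition}

By (\ref{loday}) and (\ref{low}), condition (\ref{two}) says precisely that $\pa=\pa_{B(\pa)}$ on $\sD^2(E)$.

\begin{thm}[Grabowski--Khudaverdyan--Poncin]\label{main}
For every vector bundle $E$, the maps $B\mapsto\pa_B$ and $\pa\mapsto B(\pa)$ induce mutually inverse bijections between Loday algebroid structures on $E$ and equivalence classes of homological vector fields
$$\pa\in\operatorname{Der}_1(\sD^\bullet(E),\pitchfork)\,,\qquad\pa^2=0\,.$$
\end{thm}

\begin{remark}
Theorem \ref{key} uses only that the bracket and $\rho$ are bilinear and that each $\rho(X)$ is a derivation. It therefore holds for any vector space $\cE$ and any commutative algebra $\cA$. The conditions on orders and the identification $E^{**}=E$ enter only through Sections 2 and 3.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be a Loday algebroid structure. By Lemma \ref{stable} and Theorem \ref{key}, $\pa_B$ is a derivation of $\sD^\bullet(E)$. We have $J=0$ and, by Lemma \ref{anchor}, $R=0$, so $\pa_B^2=0$ by (\ref{square}). Uniqueness in Proposition \ref{rec} gives $B(\pa_B)=B$. Hence (\ref{two}) holds, and $\pa_B$ is a homological vector field.

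Conversely, let $\pa$ be a homological vector field and put $B=B(\pa)$. Then $\pa=\pa_B$ in degrees $0$, $1$, and $2$, so $\pa_B^2=\pa^2=0$ in degrees $0$ and $1$. Formula (\ref{square}) for $p=0$ gives $R=0$. For $p=1$ it then gives $\ell(J(X_1,X_2,X_3))=0$ for all $\ell\in\Sec(E^*)$. Thus $J=0$, and $B$ is a Loday algebroid structure.

Finally, by Proposition \ref{rec}, $B(\pa)$ depends only on the class of $\pa$, and $\pa_{B(\pa)}$ is equivalent to $\pa$. Together with $B(\pa_B)=B$, this shows that the two maps are mutually inverse.
\end{proof}

\end{document}
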